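\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Hurwitz's theorem for generic negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for a typical smooth height function on a negatively curved surface, the least possible height of a geodesic is attained by a unique closed geodesic and is isolated in the Lagrange spectrum. This answers, for geodesic flows and functions on the surface itself, a question of Yoccoz that Moreira settled for horseshoes. The new difficulty is the symmetry under time reversal. We deduce that the full analog of Hurwitz's approximation theorem holds for an open and $C^\infty$-dense set of negatively curved metrics on a surface with one cusp.
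\end{abstract}

\maketitle

\section{Introduction}

In many problems of Diophantine approximation the worst case is governed by one periodic orbit. The model is \emph{Hurwitz's theorem}: every irrational $x$ satisfies
\[
\liminf_{q\to\infty}\ \min_{p\in\Z}\ q^2\left|\,x-\frac pq\,\right|\le \frac1{\sqrt5},
\]
equality holds for the numbers equivalent to the golden ratio, and for all other $x$ the left side is at most $1/\sqrt8$. Thus the extremal value comes from a periodic continued fraction, it comes from only one, and it is isolated.

Ford \cite{F} explained this geometrically. The left side equals $e^{-h}/2$, where $h$ is the upper limit of the height $\log\operatorname{Im}z$, measured in the standard fundamental domain of the modular group, along a geodesic ray ending at $x$. Lehner \cite{Le} extended the problem to other Fuchsian groups with a cusp. Their Hurwitz constants have been found in special families, among them the Hecke groups \cite{HS} and the once-punctured tori \cite{Ha, Sch}. Hersonsky and Paulin \cite{HP} defined the Hurwitz constant in variable negative curvature, and expressed it through the infimum of the heights of closed geodesics. To our knowledge it has remained open whether this infimum is attained, and isolated, for a typical metric.

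We work in the following setting. Let $S$ be a smooth oriented surface of negative curvature which is either closed, or the union of a compact set and finitely many hyperbolic cusps. A \emph{height function} is a smooth function $f\colon\hat S\to\R$ of one of two kinds:
\begin{itemize}
\item[(i)] $\hat S=S$, and $f$ is proper and bounded below;
\item[(ii)] $S$ has one cusp, $\hat S\to S$ is the cylinder covering associated with it, and $f$ agrees outside a compact set with the Busemann function $\beta$ of the cusp (taken to increase towards the cusp).
\end{itemize}
Let $\bar f\colon S\to\R$ be the maximum of $f$ over the fibres. The \emph{height} of a complete geodesic $c$ is $\sup\bar f\circ c$, and $M=M(f)$ denotes the least such height. The \emph{asymptotic height} of a ray $c$ is $\limsup_{\tau\to\infty}\bar f(c(\tau))$. The finite asymptotic heights form the \emph{Lagrange spectrum} of $f$, whose minimum is $M$. Up to normalization, the Hurwitz constant of a cusp is $e^{-M(\beta)}/2$.

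\begin{Def}
A height function has the \emph{Hurwitz property} if there are a closed geodesic $\gamma$, of height $h$ say, and an $\ve>0$ such that every ray of asymptotic height less than $h+\ve$ is asymptotic to $\gamma$, run in one of its two directions.
\end{Def}

In that case $h=M$, no other closed geodesic has this height, and $M$ is isolated in the Lagrange spectrum. Yoccoz asked whether such behavior is typical in hyperbolic dynamics. For horseshoes the answer is known; see \cite{M} for the precise meaning of ``typical''.

\begin{Thm}{\rm (Moreira)}\label{moreira}
For a horseshoe of a surface diffeomorphism and a typical real function on the surface, the minima of the dynamical Lagrange and Markov spectra coincide, are isolated, and are given by a periodic orbit.
\end{Thm}

Spectra of geodesic flows have been studied by reduction to horseshoes, for generic functions on the unit tangent bundle \cite{CMR}. However, a height function is never generic in that sense, because it takes the same value on $v$ and $-v$. This matters. Without the symmetry, an orbit which returns close to its highest point can be closed up, and one chooses the return so that the closed orbit is lower. A geodesic may instead return in the opposite direction. Such returns can be closed up only in pairs, and a gain at one junction may be paid for by a loss at the other.

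Our first result overcomes this. Let $\Phi\colon\hat S\to\R^k$ be smooth and compactly supported. Call $\Phi$ a \emph{probe} for $f$ if, on a neighborhood of $f^{-1}[M-2,M+2]$, it is injective and its components span, together with the constants, all $2$-jets at every point. Probes exist: take the coordinates of an embedding and their pairwise products, and multiply by a cutoff function.

\begin{Thm}\label{functions}
Let $f$ be a height function and $\Phi$ a probe for it. Then $f_t=f+t\cdot\Phi$ has the Hurwitz property for Lebesgue almost every $t\in\R^k$ with $\sup|t\cdot\Phi|<1$.

In particular, on every closed oriented surface of negative curvature, the functions with the Hurwitz property form an open and dense subset of $C^r(S)$ for each $0\le r\le\infty$.
\end{Thm}

In Theorem \ref{functions} the metric is fixed. By varying it instead, we obtain the generic form of Hurwitz's theorem. We say that a metric with one cusp has the Hurwitz property if its Busemann function does.

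\begin{Thm}\label{metrics}
Let $(S,g)$ be as above, with one cusp.
\begin{itemize}
\item[(a)] The metric $g$ is a $C^\infty$-limit of negatively curved metrics which have the Hurwitz property and agree with $g$ outside a fixed compact annulus.
\item[(b)] If $g$ has the Hurwitz property and $Q\subset S$ is compact, then so does every metric which agrees with $g$ outside $Q$ and is sufficiently $C^2$-close to $g$.
\end{itemize}
\end{Thm}

The perturbations in (a) do not preserve constant curvature, and we make no claim about typical points of Teichm\"uller space.

We begin as Moreira does, by showing that the low orbits form a set of small dimension, on which a typical function is injective with a H\"older inverse. The estimate used for this is of the type given by Hunt and Kaloshin \cite{HK}. The rest of the proof deals with the symmetry. We induce the flow on shrinking neighborhoods of the highest point, restoring the intermediate returns one level at a time, and count the kinds of return which reverse direction. If the lowest geodesics are not closed, then these counts decrease forever, unless a near tangency occurs infinitely often. Finally we show that such tangencies have probability zero.

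\subsection{Outline}
Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:thin} we prove that the lowest geodesics have zero entropy, and in Section \ref{sec:apex} we deduce that they typically have a single highest point. Section \ref{sec:closed} treats closed geodesics passing near that point. The counting argument occupies Section \ref{sec:descent}. Theorems \ref{functions} and \ref{metrics} are proved in Sections \ref{sec:rare} and \ref{sec:metric}.

\section{Heights and geodesics}\label{sec:prelim}

Let $\varphi^\tau$ be the geodesic flow on $T^1S$, and let $E(h)\subset T^1S$ be the set of vectors tangent to geodesics of height at most $h$. The function $\bar f$ is proper and locally Lipschitz, so $E(h)$ is compact and invariant, and the least height $M$ is attained. By passing to limit sets we get the fact behind nearly every contradiction below: \emph{no ray has asymptotic height less than $M$.}

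\begin{Lem}\label{open}
The Hurwitz property is stable under uniformly small changes of $f$.
\end{Lem}

\begin{proof}
If $f$ changes by less than $\ve/3$, then so do all heights and asymptotic heights. The definition then holds with the same $\gamma$ and with $\ve/3$.
\end{proof}

Choose $0<a\le1\le b$ such that the curvature lies in $[-b^2,-a^2]$. For an oriented geodesic segment $\sigma$ of length $T$, let $\Lambda(\sigma)\in[e^{aT},e^{bT}]$ be the factor by which the unstable Jacobi field grows along $\sigma$. It is multiplicative under subdivision, and reversing $\sigma$ changes it by a bounded factor. We use the following standard facts; see \cite{KH}. Distances between nearby geodesics are measured in the unit tangent bundle, and $\rho$ is small.

\smallskip\noindent
(G1) \emph{Convexity.} In the universal cover, the distance to a fixed geodesic is convex along any other geodesic. If a segment of length at least $1$ has both ends within $\rho$ of a geodesic, then at distance $\tau$ from its nearer end it is within $C\rho e^{-a\tau}$ of that geodesic.

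\smallskip\noindent
(G2) \emph{Gluing.} Consider a sequence of geodesic segments of length at least $1$, where the last vector of each is within $\rho$ of the first vector of the next. It is shadowed by a geodesic, which is closed if the sequence is periodic. At distance $\tau$ from the nearest junction the error is at most $C\rho e^{-a\tau}$.

\smallskip\noindent
(G3) \emph{Distortion.} The weak stable and unstable foliations are $C^1$ \cite{HiP, Ho}. Hence the geodesics near a given vector have $C^1$ coordinates $(x,y)$, where $x$ depends only on the forward endpoint and $y$ only on the backward endpoint. Call the differences of these coordinates the forward and backward \emph{offsets} of two geodesics. Along a segment $\sigma$ of one of them, the forward offset is multiplied by $\Lambda(\sigma)$ and the backward offset by $\Lambda(\sigma)^{-1}$, up to bounded factors. This is valid, and the geodesics stay close, as long as the resulting offsets are below a fixed constant.

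\smallskip
The letters $C$ and $c$ stand for positive constants that may change from line to line, except where $c$ evidently names a geodesic.

\section{The lowest geodesics form a thin set}\label{sec:thin}

In this section we assume that all critical points of $f$ on the level $M$ are nondegenerate.

\begin{Prop}\label{entropy}
The geodesic flow on $E(M)$ has zero topological entropy.
\end{Prop}

\begin{proof}
For $v\in E(M)$, let $m(v)\ge0$ be the minimum of $M-\bar f$ on the unit segment starting at $v$. Put
\[
D=\Bigl\{v\in E(M):\ \limsup_{n\to\infty}\frac1n\log\frac1{m(\varphi^nv)}=\infty\Bigr\}.
\]
We claim that $D$ meets each compact arc $W$ of an unstable horocycle in a set of Hausdorff dimension zero.

Fix a large $L$, and put $\theta=L^{-1/2}$ and $\delta=e^{-Ln}$. Cut $\varphi^nW$ into $O(e^{bn})$ short arcs. Flowing one of them for times $\tau\in[-1,2]$ sweeps out a region of $S$ with coordinates $(x,\tau)$. Boundedly many lifts of this region to $\hat S$ meet $f^{-1}[M-1,M]$. In one such lift, let $Y$ be the set of $x$ such that $f(x,\cdot)\le M$ on $[-1,2]$ and $f(x,\tau)\ge M-\delta$ for some $\tau\in[0,1]$. At such a point, $|\partial_\tau f|\le C\delta^{1/2}$.

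If also $|\partial_xf|\le\delta^\theta$, then the point is within $C\delta^\theta$ of one of finitely many critical points. Otherwise $f(x+u,\tau)>M$, and so $x+u\notin Y$, for all $u$ of one sign with $C\delta^{1-\theta}\le|u|\le c\delta^\theta$. Hence $Y$ is covered by $O(1)$ intervals of length $O(\delta^\theta)$ and $O(\delta^{-\theta})$ intervals of length $O(\delta^{1-\theta})$. Pulling back to $W$ shortens these intervals. For any given $\alpha>0$, the series
\[
\sum_n e^{bn}\bigl(e^{-L\theta\alpha n}+e^{L(\theta-(1-\theta)\alpha)n}\bigr)
\]
converges when $L$ is large. This proves the claim.

Suppose now that $E(M)$ carries an ergodic measure $\mu$ of positive entropy. Its conditional measures on unstable leaves have positive pointwise dimension, namely the entropy divided by the Lyapunov exponent \cite{LY}. (Only a compact part of the flow is involved.) So $\mu(D)=0$, and by recurrence $m>0$ almost everywhere. By Tanny's theorem \cite{T}, a stationary sequence $\xi_n\ge0$ has $\limsup \xi_n/n\in\{0,\infty\}$ almost surely. We apply all this to $\mu$ and to its time reversal, and find $\log m(\varphi^nv)=o(|n|)$ as $n\to\pm\infty$, for almost every $v$.

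Thus there are $c>0$ and a set $G$ of positive measure on which $m(\varphi^nv)\ge ce^{-a|n|/2}$ for all $n\in\Z$. Choose $v\in G$ and $n\geq1$ such that $\varphi^nv\in G$ is very close to $v$. By (G2) this orbit segment closes up to a geodesic of height less than $M$, which is impossible. The variational principle finishes the proof.
\end{proof}

A \emph{tube of radius $r$} is the $r$-neighborhood in $T^1S$ of an orbit segment of length $2$.

\begin{Cor}\label{thin}
For each $\alpha>0$ there are $\ve,C>0$ such that, whenever $0<r\le R\le1$, the part of $E(M+\ve)$ in any ball of radius $R$ is covered by $C(R/r)^\alpha$ tubes of radius $r$.
\end{Cor}

\begin{proof}
Fix a small $\rho$. For some $T_0$, the set $E(M)$ is covered by at most $e^{a\alpha T_0/2}$ open sets, each of which keeps diameter less than $\rho$ for time $T_0$. These sets also cover $E(M+\ve)$ if $\ve$ is small. So for every $T$, the set $E(M+\ve)$ splits into $O(e^{a\alpha T/2})$ classes, within which orbits stay $\rho$-close for time $T$.

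We may assume that $R$ is small. By (G3), the geodesics through a ball of radius $R$ stay together, in each direction of time, until the expansion reaches $c/R$. Sort them according to their classes during the following $T$ units of time, in both directions. Two geodesics with the same pair of classes have offsets $O(Re^{-aT})$ in the ball. Take $e^{aT}=CR/r$.
\end{proof}

\section{Apexes}\label{sec:apex}

From here until the end of Section \ref{sec:rare}, $f_t$ is as in Theorem \ref{functions} and $M(t)=M(f_t)$. Dots denote derivatives along geodesics.

\subsection{Nondegenerate contact}

\begin{Lem}\label{contact}
For almost every $t$, the critical points of $f_t$ on the level $M(t)$ are nondegenerate. Moreover $df_t\ne0$ and $\ddot f_t<0$ wherever a lift of a geodesic of height $M(t)$ reaches this level.
\end{Lem}

\begin{proof}
The first assertion follows from Sard's theorem. Fix $t_1$ for which it holds, and apply Corollary \ref{thin} to $f_{t_1}$ with $\alpha=1/2$. We get a set which contains the lowest geodesics for all $t$ near $t_1$, and which is covered by $O(r^{-3/2})$ balls of radius $r$. The same bound holds for its lift to the relevant compact part of $T^1\hat S$.

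Since $\Phi$ is a probe, both $df_t$ and $(\dot f_t,\ddot f_t)$ are affine functions of $t$ with linear part of rank two. So the $t$ for which one of them vanishes somewhere in a given ball have measure $O(r^2)$. Let $r\to0$.
\end{proof}

Fix $t_0$ as in Lemma \ref{contact}, and put $M_0=M(t_0)$. It suffices to prove the Hurwitz property for almost every $t$ in some ball $B$ about $t_0$. Also fix $0<\eta\le1/4$, and put $\alpha=\eta/8$. The value of $\eta$, which depends only on the metric and on $k$, is specified in \eqref{eta}.

Let $\Sigma\subset\hat S$ be a small neighborhood of the compact set of contact points in Lemma \ref{contact}. For $p\in\Sigma$, let $c_p$ be the geodesic with $c_p(0)=p$ which is tangent there to the level curve of $f_{t_0}$ and has the gradient on its \emph{left}. We call $p$ an \emph{apex} of the unoriented geodesic underlying $c_p$, and of its projection to $S$. There is $\tau_0>0$ such that, for $t$ near $t_0$, the function $f_t$ has a unique maximum on $c_p[-\tau_0,\tau_0]$, and it is interior and nondegenerate. Let $q_t(p)$ be this point and $F_t(p)$ the maximum value. Both are smooth in $(t,p)$, and $q_{t_0}(p)=p$.

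Let $E^+=E(M_0+4\ve)$, formed with $f_{t_0}$. Let $A$ be the set of apexes $p$ of geodesics of $E^+$ with $f_{t_0}(p)\ge M_0-4\ve$. By compactness we can choose $\ve$ so small that the bound of Corollary \ref{thin} holds for $E^+$, that $A$ is compact, and that lifts of geodesics of $E^+$ satisfy $f_{t_0}\ge M_0-4\ve$ only on the arcs $c_p[-\tau_0,\tau_0]$ with $p\in A$. We take $B$ so small that $|f_t-f_{t_0}|\le\ve$ for $t\in B$.

Then every geodesic of $f_t$-height at most $M(t)+\ve$ lies in $E^+$, and its height is the supremum of $F_t$ over its apexes in $A$. The vectors $\dot c_p(0)$ form a surface transverse to the flow. Therefore
\begin{equation}\label{cover}
\text{$A$ meets any $R$-ball in a set covered by $C(R/r)^\alpha$ balls of radius $r\le R$.}
\end{equation}

\subsection{Separating the apexes}

\begin{Lem}\label{trans}
If $B$ is small, then for distinct $p,p'\in A$ the function $\Delta(t)=F_t(p)-F_t(p')$ has Lipschitz constant at most $Cd(p,p')$, and
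\[
\operatorname{Leb}\{t\in B:\ |\Delta(t)|\le\rho\, d(p,p')\}\le C\rho\qquad(\rho>0).
\]
\end{Lem}

\begin{proof}
We have $\nabla_tF_t(p)=\Phi(q_t(p))$, and $\Phi\circ q_t$ is $C^1$-close to the embedding $\Phi$. So with $w=\Phi(p)-\Phi(p')$ we have $|w|\asymp d(p,p')$ and $|\nabla\Delta-w|\le|w|/2$ on $B$. Apply Fubini's theorem to the lines parallel to $w$.
\end{proof}

\begin{Prop}\label{holder}
For almost every $t\in B$ there is $c>0$ such that
\begin{equation}\label{sep}
|F_t(p)-F_t(p')|\ge c\,d(p,p')^{1+\eta}\qquad\text{for all }p,p'\in A.
\end{equation}
\end{Prop}

\begin{proof}
For $r=2^{-n}$, take an $r^2$-net in $A$ with $O(r^{-2\alpha})$ points. The $t$ for which two of its points satisfy $|\Delta(t)|\le r^\eta d(p,p')$ have measure $O(r^{\eta/2})$. By the Borel--Cantelli lemma, almost every $t$ avoids this for all large $n$. For those $n$, any $p,p'\in A$ with $d(p,p')\ge r$ satisfy $|\Delta(t)|\ge r^{1+\eta}/2-Cr^2$. This gives \eqref{sep}.
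\end{proof}

\subsection{The summit}\label{summit}
Until the end of Section \ref{sec:descent} we fix $t$ satisfying \eqref{sep}, and write $f=f_t$ and $M=M(t)$. Constants may depend on $t$ unless we say otherwise. We regard an apex $p$ as sitting at the point $q_t(p)$ of its geodesic, and call
\[
s(p)=M-F_t(p)
\]
its \emph{clearance}. By \eqref{sep} there is exactly one $z\in A$ with $s(z)=0$, the \emph{summit}, and
\begin{equation}\label{clear}
|s(p)|\ge c\,d(p,z)^{1+\eta}\qquad(p\in A).
\end{equation}
Let $\vec z$ be the tangent vector of $c_z$ at $q_t(z)$, projected to $T^1S$. Every nonempty closed invariant subset of $E(M)$ reaches the height $M$, and so contains $\vec z$ or $-\vec z$. In particular the orbit closure $X$ of $\vec z$ is a minimal set.

Near $z$ we use the coordinates $(x,y)$ of (G3) on $\Sigma$, with $z=(0,0)$. We orient them so that each increases when the corresponding endpoint of $c_p$ moves to the right. Stable and unstable Jacobi fields do not vanish, and the gradient of $f$ points to the left. Hence
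\begin{equation}\label{mono}
C^{-1}\le\partial_xs\le C,\qquad C^{-1}\le \partial_ys\le C.
\end{equation}
Up to translation, finitely many such charts and one constant $C$ serve for all $t\in B$.

\section{Closed geodesics near the summit}\label{sec:closed}

The idea of the next proof is that a low geodesic can follow a closed geodesic near the summit only on its right side. If we make it follow for fewer turns, it moves further to the right and becomes lower.

\begin{Prop}\label{linger}
There are $K\ge b$, depending only on the metric, and $d_0>0$ with the following property. Let $\gamma$ be a closed geodesic of length $P$ which passes within $d$ of $\vec z$, where $0<d\le\min(d_0,e^{-KP})$. Then every ray on which $\bar f\le M+d$ is asymptotic to $\gamma$ or to its reverse.
\end{Prop}

\begin{proof}
We may assume that $\gamma$ is primitive. Put $r=d^\theta$, where $\theta\le1/3$ will be chosen below in terms of the metric, and let $K=2b/\theta$. Then $e^{bP}\le r^{-1/2}$. Suppose that $c$ is a ray which contradicts the statement. We work in the universal cover, and discard initial parts of $c$ as needed.

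Let $\gamma'$ be a lift of $\gamma$. A \emph{passage} along $\gamma'$ is a maximal time interval, of length at least $1$, on which $c$ is within $4r$ of $\gamma'$. Passages are finite, and during a passage $c$ makes an angle $O(r)$ with one of the directions of $\gamma'$. Passages along different lifts are disjoint. Indeed, otherwise the two lifts would stay within $O(r^{1/2})$ for a full period, and would coincide.

\smallskip\noindent
\emph{Step 1. Both ends of each passage are on the right of $\gamma'$.}
At intervals of length $P$, the geodesic $\gamma'$ passes within $d$ of a lift of $\vec z$. Erect perpendiculars to the left at these places. Since the gradient of $f$ at the summit points to the left, we have $\bar f>M+d$ on each perpendicular at distances from $\gamma'$ between $Cd$ and a fixed constant. Suppose that an end of the passage is on the left. For a further time $P+1$, the distance from $c$ to $\gamma'$ stays between $4r$ and $Cr^{1/2}$. So $c$ crosses a perpendicular at a point where $\bar f>M+d$, a contradiction.

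\smallskip\noindent
\emph{Step 2. Shortening.}
In each passage consider the subinterval on which $c$ is within $r^3$ of $\gamma'$. If it is longer than $P+2$, delete from its middle a piece whose length is a multiple of $P$, leaving a length between $2$ and $P+2$. In $S$ this creates jumps of size $O(r^3)$. By (G2), what remains is shadowed within $O(r^3)$ by a ray $c'$.

By (G1), each shortened passage has length $T\le P+2+C\log(1/r)$. During it $c'$ starts and ends on the right of $\gamma'$, at distance at least $3r$. Two geodesics cross at most once, so $c'$ stays on the right. At an interior closest point the two geodesics are parallel, so (G3) shows that their distance is always at least $C^{-1}re^{-bT}\ge r^{C_1}$. Here $C_1\ge2$ depends only on the metric. We take $\theta=1/(2C_1)$. Then $c'$ stays at distance at least $d^{1/2}$ to the right of $\gamma'$.

\smallskip\noindent
\emph{Step 3. The ray $c'$ is too low.}
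Let $p$ be a late apex of $c'$ with $s(p)\le r^3$. Since $c'$ is $O(r^3)$-close to $c$, we have $|s(p)|\le Cr^3$, and the limit geodesics of $c'$ lie in $E^+$. So $p$ is within $r^3$ of $A$, and \eqref{clear} gives $d(p,z)\le r^2$. Thus $p$ occurs during a passage along the lift $\gamma'$ which passes within $d$ of the corresponding lift of $\vec z$. Near this point $f\le M+Cd$ on $\gamma'$, and $f$ decreases at a definite rate towards the right. By Step 2, $s(p)\ge C^{-1}d^{1/2}-Cd>0$. Hence the late apexes of $c'$ have clearance bounded below by a positive number. So $c'$ has asymptotic height less than $M$, which is impossible.
\end{proof}

\begin{Cor}\label{periodic}
If the orbit of $\vec z$ is closed, then $f$ has the Hurwitz property.
\end{Cor}

\begin{proof}
Apply Proposition \ref{linger} to this orbit, with any admissible $d$.
\end{proof}

\section{Descent on return arcs}\label{sec:descent}

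Throughout this section we assume that the orbit of $\vec z$ is \emph{not} closed. Since $X$ is minimal, none of its rays is then asymptotic to a closed geodesic. The constant $K$ does not depend on $\eta$, so we may take
\begin{equation}\label{eta}
\kappa=\frac a{5K},\qquad \eta=\frac{\kappa}{16k}.
\end{equation}
All numbers $\delta$, $\delta'$, $\delta_i$ below are sufficiently small.

\subsection{Markers and arcs}
A \emph{marker} is an apex of a geodesic of $X$ that lies in a fixed small neighborhood of $z$. The other apexes of $X$ have clearance bounded away from zero. The \emph{level} of a marker $v$ is
\[
\lambda(v)=\max(x(v),y(v)).
\]
Since $s(v)\ge0$, it follows from \eqref{clear} and \eqref{mono} that
\begin{equation}\label{level}
\lambda(v)\asymp d(v,z),\qquad s(v)\ge c\lambda(v)^{1+\eta}.
\end{equation}
A \emph{$\delta$-marker} is a marker of level at most $\delta$. A \emph{$\delta$-arc} is the unoriented segment of a geodesic of $X$ between two consecutive $\delta$-markers. By minimality, $\delta$-markers occur with bounded gaps on every geodesic of $X$.

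Two $\delta$-arcs meet at a $\delta$-marker $v$. The one which leaves in the positive direction of $c_v$ has there a \emph{front end}, of \emph{value} $x(v)$. The other has a \emph{back end}, of value $y(v)$. Writing $+$ for front and $-$ for back, we have arcs of types $(++)$, $(--)$ and $(+-)$. The first two types are the returns which reverse direction.

\begin{Lem}\label{spacing}
If $\sigma$ is a $\delta$-arc of length $T$, then $e^{-aT}\le\delta^\kappa$ and $T\le C\delta^{-2\alpha}$. If $\sigma$ has type $(++)$ or $(--)$, then $\Lambda(\sigma)\ge\delta^{-1-\kappa}$.
\end{Lem}

\begin{proof}
Suppose that $\sigma$ has type $(+-)$. It is long, as the orbit of $\vec z$ is not closed, and it closes up to a geodesic passing within $C\delta$ of $\vec z$. The conclusion of Proposition \ref{linger} fails for the rays of $X$, so $T\ge(2K)^{-1}\log(1/\delta)$.

For the other types, the two orientations of $\sigma$ start within $C\delta$ of each other and arrive at the midpoint with opposite vectors. By (G3), the first half of $\sigma$ expands by at least $c/\delta$. This gives the same lower bound for $T$, and $\Lambda(\sigma)\ge c\delta^{-1}e^{aT/2}\ge\delta^{-1-\kappa}$.

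Finally, $X$ is covered by $O(\delta^{-2\alpha})$ tubes of radius $\delta^2$. If $T$ were a large multiple of this number, then a subsegment of $\sigma$, of length at least $1$ and at distance at least $1$ from the ends, would close up with error $O(\delta^2)$. Its apexes have clearance at least $c\delta^{1+\eta}$, so the closed geodesic would have height less than $M$.
\end{proof}

\subsection{Closing up}
A \emph{$\delta$-cycle} is a closed geodesic obtained by (G2) either from one $(+-)$ $\delta$-arc, or from a $(++)$ and a $(--)$ $\delta$-arc. At each junction a front end is glued to a back end. In the second case the ends can be paired in two ways, and we allow both.

Each junction gives an apex $p\in A$ of the cycle. Suppose that its front end has value $x$ and belongs to the arc $\sigma$, and that its back end has value $y$ and belongs to $\sigma'$. At the far ends of these arcs the cycle is within $O(\delta)$ of them. So (G3) gives
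\begin{equation}\label{junction}
x(p)=x+O\bigl(\delta/\Lambda(\sigma)\bigr),\qquad y(p)=y+O\bigl(\delta/\Lambda(\sigma')\bigr).
\end{equation}
By Lemma \ref{spacing} both errors are $O(\delta^{1+\kappa})$.

\begin{Def}
An end of a $\delta$-arc is \emph{dominant} if its value is at least $\delta^{1+\kappa/2}$, and no end of the same kind (front or back) of any $\delta$-arc exceeds this value by more than $\delta^{1+\kappa}$.
\end{Def}

\begin{Lem}\label{cycle}
Every $\delta$-cycle has a junction with $s(p)\le0$. A junction which uses a dominant end has $s(p)>0$.
\end{Lem}

\begin{proof}
A marker in the interior of one of the arcs has some level $\lambda>\delta$. By Lemma \ref{spacing} at level $\lambda$, its distance $\tau$ from the ends satisfies $e^{-a\tau}\le\lambda^\kappa$. So gluing moves it by $O(\lambda^{1+\kappa})$, and by \eqref{level} its clearance stays positive. Apexes far from $z$ move by $O(\delta)$ and also keep a positive clearance. Since the cycle has height at least $M$, the first assertion follows.

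Now let a dominant back end of value $y$ be glued to the front end at a marker $v$. Then $y\ge y(v)-\delta^{1+\kappa}$, so \eqref{mono} and \eqref{junction} give
\[
s(p)\ge s(v)-C\delta^{1+\kappa}\ge-C\delta^{1+\kappa}.
\]
But $d(p,z)\ge c\delta^{1+\kappa/2}$ and $(1+\kappa/2)(1+\eta)<1+\kappa$. So \eqref{clear} forces $s(p)>0$. A dominant front end is treated in the same way.
\end{proof}

\begin{Lem}\label{rules}
There are $\delta$-arcs of both types $(++)$ and $(--)$. Moreover:
\begin{itemize}
\item[(a)] no $(+-)$ $\delta$-arc has a dominant end;
\item[(b)] there cannot be both a dominant front end and a dominant back end;
\item[(c)] no $\delta$-arc has two dominant ends.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) is immediate from Lemma \ref{cycle}. If (b) fails, then by (a) the two ends lie on a $(++)$ arc and a $(--)$ arc. Gluing these with the dominant ends at different junctions contradicts Lemma \ref{cycle}.

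There are markers $v\ne z$ of arbitrarily small level, and each gives a dominant end for $\delta=\lambda(v)$. By (a), there are arcs reversing direction at arbitrarily small levels. Hence $X$ contains both $\vec z$ and $-\vec z$. By minimality, each geodesic of $X$ passes close to both of them infinitely often, so both types occur for every $\delta$. An arc with two dominant ends could now be glued to an arc of the opposite type, against Lemma \ref{cycle}. This proves (c).
\end{proof}

\subsection{Front and back levels}
Call $\lambda>0$ a \emph{front level} if $\lambda=\lambda(v)=x(v)$ for some marker $v$, and a \emph{back level} if $\lambda=\lambda(v)=y(v)$ for some $v$. By compactness, each kind forms a closed subset of an interval $(0,\delta_0]$. Lemma \ref{rules}(b) gives:
\begin{equation}\label{gap}
\text{if $\lambda$ is a front level, then $y(v)<\lambda^{1+\kappa/2}$ for every $\lambda$-marker $v$.}
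\end{equation}
This and the following statements also hold with front and back exchanged.

The \emph{word} of an arc consists of the kinds of its ends and its homotopy class in $S$, with the ends kept in a small disc about the summit. Words are unoriented. By (G1), arcs with the same word follow each other closely, and so have comparable expansions. Let $N_+(\delta)$ and $N_-(\delta)$ be the numbers of words of $(++)$ and of $(--)$ $\delta$-arcs. These numbers are finite and positive.

\begin{Lem}\label{block}
If there is no front level in $(\delta',\delta]$, then every $(++)$ $\delta'$-arc is a $\delta$-arc. In particular $N_+(\delta')\le N_+(\delta)$.
\end{Lem}

\begin{proof}
Otherwise take an interior marker $v$ of the arc with least level $\lambda\in(\delta',\delta]$. The back end at $v$ is dominant among $\lambda$-arcs. By Lemma \ref{rules}, the $\lambda$-arc leaving there has its other end at the back of a marker $w$, and that end is not dominant. Then $w$ is not interior, since interior $\lambda$-markers have $y=\lambda$. Nor is it an end of the given arc, since these are front ends.
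\end{proof}

The lengths of $\delta'$-arcs tend to infinity as $\delta'\to0$. So Lemma \ref{block} shows that both kinds of level accumulate at $0$. The levels therefore fall into infinitely many alternating blocks, each of a single kind. Two successive blocks are separated by a \emph{gap} $(\delta_2,\delta_1)$. It contains no level, its endpoints are levels of opposite kinds, and by \eqref{gap}
\begin{equation}\label{gapsize}
\delta_2\le\delta_1^{1+\kappa/2}.
\end{equation}

\subsection{Crossing a gap}

\begin{Prop}\label{cross}
Let $(\delta_2,\delta_1)$ be a gap, where $\delta_1$ is a back level, and put $\delta=\delta_1+\delta_1^{1+\kappa}$. Then either $N_-(\delta_2)<N_+(\delta)$, or there is $p\in A$ with
\begin{equation}\label{tangent}
C^{-1}\delta_2\le d(p,z)\le C\delta_2,\qquad |s(p)|\le C\delta_1^{\kappa/4}\delta_2 .
\end{equation}
\end{Prop}

We call a gap \emph{tangential} if \eqref{tangent} holds for some $p\in A$.

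\begin{proof}
By \eqref{gap} there is no front level in $(\delta_2,\delta]$. Call a $\delta$-marker \emph{inner} if its level is at most $\delta_2$, and \emph{outer} otherwise. An outer marker has $\delta_1\le y\le\delta$, so its back end is dominant. By Lemma \ref{rules},
\begin{equation}\label{pairing}
\parbox{0.8\textwidth}{the $\delta$-arc at the back of an outer marker ends at the back of an inner marker.}
\end{equation}
Choose an outer marker $v$ with $y(v)=\delta_1$. Let $h$ be the $\delta$-arc at its back, ending at the inner marker $w$. Choose also an inner marker $u$ with $x(u)=\delta_2$. Let $\sigma$ be the $\delta_2$-arc at its front, ending at $u'$. It has type $(++)$ by Lemma \ref{rules}(a), and is a $\delta$-arc by Lemma \ref{block}. By Lemma \ref{spacing}, $\Lambda(\sigma)\ge\delta_2^{-1-\kappa}$.

Form a $\delta$-cycle from $h$ and $\sigma$, gluing $v$ to $u'$ and $w$ to $u$. The first junction uses a dominant end. So by Lemma \ref{cycle} and \eqref{junction}, the apex $p$ at the second junction satisfies
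\begin{equation}\label{pcoords}
s(p)\le0,\qquad x(p)=\delta_2+O(\delta\,\delta_2^{1+\kappa}),\qquad y(p)=y(w)+O\bigl(\delta/\Lambda(h)\bigr).
\end{equation}
On the other hand, by \eqref{mono},
\begin{equation}\label{innerok}
s(\delta_2,y(w'))\ge s(w')\ge0\qquad\text{for every inner marker }w'.
\end{equation}
If $\delta_2\Lambda(h)>\delta_1^{1-\kappa/4}$, then both errors in \eqref{pcoords} are $O(\delta_1^{\kappa/4}\delta_2)$, and \eqref{innerok} with $w'=w$ gives \eqref{tangent}. So assume that
\[
\delta_2\Lambda(h)\le\delta_1^{1-\kappa/4}.
\]

\noindent
\emph{Step 1. The $\delta$-arc at the back of any inner marker $w'$ follows $h$ from $w$ to $v$, and ends at an outer marker.}
The markers $w$ and $w'$ are $O(\delta_2)$ apart. By (G3), the geodesic of $w'$ follows $h$ and reaches a marker $v'$ with
\[
|x(v')-x(v)|\le C\delta_1^{1-\kappa/4},\qquad |y(v')-\delta_1|\le C\delta_2\delta^\kappa\le\delta_1^{1+\kappa}.
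\]
If $x(v')>y(v')$, then $x(v')$ is a front level, and \eqref{gap} gives
\[
y(v')\le C\delta_1^{(1-\kappa/4)(1+\kappa/2)}=o(\delta_1),
\]
which is false. So $\lambda(v')=y(v')\in(\delta_2,\delta]$, and $v'$ is outer.

By \eqref{pairing}, the $\delta$-arc at the back of $v'$ ends at an inner marker $w''$. Suppose that $w''$ lies strictly between $v'$ and $w'$. By (G3) and Lemma \ref{spacing}, at $w''$ the geodesic is within $O(\delta_2+\delta_1^{1-\kappa/4}\delta^\kappa)=o(\delta_1)$ of $h$. Then $h$ has an interior marker of level $o(\delta_1)$, although it is a $\delta$-arc. So $w''=w'$.

\smallskip\noindent
\emph{Step 2. The form of the $(--)$ $\delta_2$-arcs.}
By Step 1, from each of its two ends such an arc begins with a copy of $h$ leading to an outer marker. There is no $\delta$-marker strictly between these two outer markers, since it would be outer and would violate \eqref{pairing}. So the arc consists of three $\delta$-arcs, and the middle one has type $(++)$. The word of the middle arc determines the word of the whole. It remains to find a $(++)$ word which never occurs in the middle.

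\smallskip\noindent
\emph{Step 3. The word of $\sigma$ does not occur in the middle.}
Suppose that it does. Then from the back of some inner marker $w'$, its geodesic follows $h$, and then follows $\sigma$ from $u'$ to $u$. Our cycle does the same from the back of $p$. So (G3) gives
\[
|y(p)-y(w')|\le\frac{C\delta}{\Lambda(h)\Lambda(\sigma)}\le\delta_2^{1+\kappa}.
\]
By \eqref{pcoords} and \eqref{innerok} we get $-C\delta_2^{1+\kappa}\le s(p)\le0$. Since $d(p,z)\ge c\delta_2$, this contradicts \eqref{clear}.
\end{proof}

\begin{Cor}\label{many}
Infinitely many gaps are tangential.
\end{Cor}

\begin{proof}
To a block of back levels with largest element $\lambda$ assign the number $N_+(\lambda)$. To a block of front levels assign $N_-(\lambda)$. Let a block of back levels have largest element $\lambda$ and be followed by the gap $(\delta_2,\delta_1)$, and let $\delta$ be as in Proposition \ref{cross}. Then $N_+(\delta)\le N_+(\lambda)$. This is Lemma \ref{block} if $\delta<\lambda$, and otherwise the $\delta$-markers and the $\lambda$-markers are the same.

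If the gap is not tangential, it follows that $N_-(\delta_2)<N_+(\lambda)$. The same holds with front and back exchanged. So the assigned positive integers decrease strictly across each gap which is not tangential, and this cannot go on forever.
\end{proof}

\section{Proof of Theorem \ref{functions} --- tangential gaps are rare}\label{sec:rare}

Inequality \eqref{sep} does not exclude \eqref{tangent}, because $\delta_2$ may be smaller than any power of $\delta_1$. We show instead that data of precision $\delta_1^2$ already locate the summit to within $O(\delta_2)$. Few pairs $(p,z)$ then have to be tested.

We now let $t$ vary, and write $z_t$, $X_t$ and $s_t$. For positive integers $m,n,j$ put $r=2^{-n}$ and $\rho=2^{-j}$. Let $B(m,n,j)$ be the set of $t\in B$ such that:
\begin{itemize}
\item[(i)] inequality \eqref{sep} holds with $c=1/m$, and $X_t$ is not a closed orbit;
\item[(ii)] $X_t$ has a $(++)$ arc and a $(--)$ arc, each with $\Lambda\ge1/(m\rho)$, whose end markers are within $m\rho$ of $z_t$, and whose other apexes are at distance at least $r/m$ from $z_t$;
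\item[(iii)] some $p\in A$ has $\rho/m\le d(p,z_t)\le m\rho$ and $|s_t(p)|\le mr^{\kappa/4}\rho$.
\end{itemize}
We consider only those $j$ with
\begin{equation}\label{range}
\rho\le mr^{1+\kappa/2},\qquad j\le mr^{-2\alpha}.
\end{equation}

\begin{Lem}\label{caught}
If $t$ satisfies \eqref{sep} and $X_t$ is not a closed orbit, then there is $m$ such that, for infinitely many $n$, we have $t\in B(m,n,j)$ for some $j$ satisfying \eqref{range}.
\end{Lem}

\begin{proof}
By Corollary \ref{many} there are infinitely many tangential gaps. For each, take $r\asymp\delta_1$ and $\rho\asymp\delta_2$. For (ii) use $\delta_2$-arcs, with Lemmas \ref{spacing} and \ref{rules}. Condition (iii) is \eqref{tangent}, and the first inequality of \eqref{range} is \eqref{gapsize}. The arc $\sigma$ in the proof of Proposition \ref{cross} is a $\delta$-arc with $\Lambda(\sigma)\ge1/\delta_2$. By Lemma \ref{spacing} its length is $O(\delta_1^{-2\alpha})$, and this gives the second inequality.
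\end{proof}

In the rest of this section $m$ is fixed and $n$ is large. Constants may depend on $m$, but not on $t$, $n$ or $j$.

\begin{Lem}\label{rigid}
Let $t,t'\in B(m,n,j)$ satisfy $|t-t'|\le r^{2\eta}$ and $d(z_t,z_{t'})\le r^2$. Then $d(z_t,z_{t'})\le C\rho$.
\end{Lem}

\begin{proof}
Glue the $(++)$ arc of $X_{t'}$ to the $(--)$ arc of $X_t$. By \eqref{range} the jumps are $O(r^{1+\kappa/2})$. Let $v$ be an interior apex of the first arc, and put $D=d(v,z_{t'})\ge r/m$. By Lemma \ref{trans},
\[
s_t(v)=F_t(z_t)-F_t(v)\ge s_{t'}(v)-Cr^{2\eta}D-Cr^2\ge \frac{D^{1+\eta}}{2m}.
\]
Interior apexes of the second arc also have $s_t\ge cr^{1+\eta}$. So all of these keep a positive clearance after gluing, and some junction $p$ has $s_t(p)\le0$.

Use one chart $(x,y)$ containing both summits. By (ii) and (G3),
\[
x(p)=x(z_{t'})+O(\rho),\qquad y(p)=y(z_t)+O(\rho).
\]
So \eqref{mono} gives $x(z_{t'})-x(z_t)\le C\rho$. Exchanging $t$ and $t'$, we get $|x(z_{t'})-x(z_t)|\le C\rho$. Exchanging front and back gives the same bound for $y$.
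\end{proof}

\begin{proof}[Proof of Theorem \ref{functions}]
Divide $B$ into $O(r^{-2\eta k})$ sets of diameter at most $r^{2\eta}$. By \eqref{cover}, divide $A$ into $O(r^{-2\alpha})$ sets of diameter at most $r^2$. Sort the elements of $B(m,n,j)$ into classes according to the sets containing $t$ and $z_t$.

For one class, Lemma \ref{rigid} puts all the summits, and all the points $p$ of (iii), in a single ball of radius $C\rho$. By \eqref{cover}, the part of $A$ in this ball has an $r\rho$-net with $O(r^{-\alpha})$ points. By (iii), each $t$ in the class satisfies
\[
|F_t(p_1)-F_t(p_2)|\le Cr^{\kappa/4}d(p_1,p_2)
\]
for two distinct points $p_1,p_2$ of the net. By Lemma \ref{trans}, the class has outer measure $O(r^{\kappa/4-2\alpha})$. We sum over the classes and over the $j$ allowed by \eqref{range}. By \eqref{eta}, and since $\alpha=\eta/8$, the set $\bigcup_jB(m,n,j)$ has outer measure
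\[
O\bigl(r^{\kappa/4-2\eta k-6\alpha}\bigr)=O\bigl(2^{-n\kappa/16}\bigr).
\]
This is summable in $n$. By the Borel--Cantelli lemma, Proposition \ref{holder} and Lemma \ref{caught}, the set $X_t$ is a closed orbit for almost every $t\in B$. Corollary \ref{periodic} gives the Hurwitz property for these $t$. Countably many balls $B$ cover almost all parameters, so the first assertion is proved. The second follows from it, from Lemma \ref{open}, and from the density of smooth functions in $C^r(S)$.
\end{proof}

\noindent{\bf Remark.}
On a closed surface one can choose a single $\Phi$ which is a probe for every $f$. The conclusion then holds for almost every $t\in\R^k$, so the Hurwitz property is also prevalent in $C^\infty(S)$.

\section{Proof of Theorem \ref{metrics} --- moving a horocycle}\label{sec:metric}

\subsection{Density}
Let $M=M(\beta)$. By Theorem \ref{functions} there are parameters $t\to0$ for which $f_t=\beta+t\cdot\Phi$ has the Hurwitz property. Since $\beta$ has no critical points, the closed curve $\Gamma_t=\{f_t=M(t)\}\subset\hat S$ tends smoothly to the horocycle $\{\beta=M\}$. We make $\Gamma_t$ a horocycle by changing the metric far out in the cusp.

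Choose $R>M+2$ so large that $\{\beta\ge R\}$ embeds in $S$ as a hyperbolic cusp, and that all its other lifts to $\hat S$ lie in $\{\beta<M-1\}$. Let $u$ be $M(t)$ plus the signed distance to $\Gamma_t$. For small $t$ this function is smooth on $\{M-1\le\beta\le R+2\}$, and it tends there to $\beta$ in $C^\infty$. Let $\chi$ be a smooth function of $\beta$ which equals $1$ for $\beta\le R$ and $0$ for $\beta\ge R+1$. On $\{\beta\ge M-1\}$ put
\[
\tilde u=\chi u+(1-\chi)\beta .
\]
Then $|\nabla\tilde u|_g=1$ outside the annulus $\{R\le\beta\le R+1\}$. Define $g'=|\nabla\tilde u|_g^2\,g$ on the image of this annulus in $S$, and $g'=g$ elsewhere. As $t\to0$ we have $g'\to g$ in $C^\infty$, so $g'$ is negatively curved for small $t$.

On $\{\beta\ge M-1\}$ we have $|\nabla\tilde u|_{g'}=1$. So the gradient lines of $\tilde u$ are unit speed $g'$-geodesics, and they run straight out the cusp. Therefore the Busemann function $\beta'$ of $g'$ equals $\tilde u$ on $\{\tilde u\ge M-\frac12\}$, and is less than $M-\frac12$ elsewhere. In particular
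\[
\{\beta'\le M(t)\}=\{f_t\le M(t)\},\qquad\{\beta'=M(t)\}=\Gamma_t .
\]

Let $\gamma$ and $\ve$ be given by the Hurwitz property of $f_t$. The curve $\gamma$ avoids the annulus, so it is a $g'$-geodesic, of $\beta'$-height $M(t)$. By compactness there is $\ve'\in(0,1)$ such that
\[
\{\beta'<M(t)+\ve'\}\subset\{f_t<M(t)+\ve/2\}.
\]
A $g'$-ray of asymptotic $\beta'$-height less than $M(t)+\ve'$ eventually avoids the annulus. From then on it is a $g$-ray, of asymptotic $f_t$-height less than $M(t)+\ve$. So it is asymptotic to $\gamma$ or to its reverse. This proves (a).

\subsection{Openness}
Let $g$ have the Hurwitz property, with $\gamma$ and $\ve$, and let $g'$ be as in (b). Fix a horocycle in the cusp beyond $Q$, and normalize $\beta'$ to agree with $\beta$ on it. Below this horocycle, $\bar\beta$ and $\bar\beta'$ are the same constant minus the respective distances to it, and above it they agree. So they are uniformly close on $S$.

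Every $g'$-geodesic has uniformly small geodesic curvature for $g$. By (G2) it is uniformly close to a $g$-geodesic with the same endpoints at infinity. If $g'$ is close enough to $g$, then the heights and asymptotic heights of corresponding geodesics differ by less than $\ve/3$. Let $\gamma'$ be the closed $g'$-geodesic homotopic to $\gamma$. As in Lemma \ref{open}, the Hurwitz property holds for $g'$ with $\gamma'$ and $\ve/3$. This proves (b).
\qed

\end{document}
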